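\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathsf{D}}

\title{Explicit Constructions of Maximally Recoverable Product Codes with a Bounded Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product (or tensor) code protects an $m\times n$ array against erasures by imposing $a$ parity checks on every column and $b$ parity checks on every row. It is maximally recoverable (MR) if it corrects every erasure pattern that some code with the same parameters corrects. Random product codes over large fields are MR. Explicit ones have been hard to find, above all for $a,b\geq 2$, where no efficient description of the correctable patterns is known in general.

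We solve the construction problem when the number of rows is bounded. For all $a$ and $b$ and in every fixed characteristic, we construct an MR product code in deterministic time $f(m)n^{O(1)}$, where the exponent of $n$ is an absolute constant. The field size is singly exponential in a power of $n$, and exponential size is known to be necessary. We also prove that every maximal correctable pattern is made of pieces whose size is bounded in terms of $m$. As consequences, we obtain explicit MR codes with any number of global parities, and a deterministic test for correctability, and hence for bipartite rigidity, with the same form of running time.
\end{abstract}

\section{Introduction}

Distributed storage systems often arrange their symbols in an array and protect the rows and the columns separately. An $(m,n,a,b)$ product code consists of all $m\times n$ arrays whose columns lie in an $[m,m-a]$ linear code and whose rows lie in an $[n,n-b]$ linear code. It corrects an erasure pattern $E\subseteq[m]\times[n]$ if no nonzero codeword is supported on $E$. The pattern is \emph{correctable} in a given characteristic if some $(m,n,a,b)$ product code in that characteristic corrects it. A code is \emph{maximally recoverable} (MR for short) if it corrects every pattern that is correctable in its characteristic.

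The study of MR product codes was started by Gopalan, Hu, Kopparty, Saraf, Wang and Yekhanin~\cite{GHK}, and it has two basic problems: to recognize the correctable patterns, and to construct MR codes explicitly. Both have turned out to be connected with list decoding, low-rank matrix completion and graph rigidity; see the survey~\cite{BG}. In this paper we solve both problems for arrays with a bounded number of rows, with no restriction on $n$, $a$ or $b$.

\subsection{Previous results}

For $a=1$, the correctable patterns were characterized in~\cite{GHK}, and Brakensiek, Gopi and Makam~\cite{BGM22,BGM23} showed how to recognize them in polynomial time. Holzbaur, Puchinger, Yaakobi and Wachter-Zeh~\cite{HPYW} showed that the natural extension of this characterization fails for $a=b=2$. Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL} proved that, in characteristic zero, the correctable patterns are the independent sets of the bipartite rigidity matroid of Kalai, Nevo and Novik~\cite{KNN}. They also described the patterns when $a=b=2$ and when $m-a\leq3$. For general parameters, Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ} gave a deterministic test whose correctness depends on a positive answer to a question of Mason.

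Work on constructions has concentrated on $a=1$. In this case the product code is MR exactly when its row code is a higher order MDS code of order $m$~\cite{BGM22}. Following Shangguan and Tamo~\cite{ST} and Roth~\cite{Roth}, Brakensiek, Dhar and Gopi~\cite{BDG} constructed such codes over fields of size $n^{(mk)^{O(mk)}}$, where $k=n-b$. At constant rate, a single element of such a field takes exponential space. In 2026, Chatterjee, Ghosh, Guo, Gurjar, Raj and Zhang~\cite{CGG} gave a quasi-polynomial time construction for $m=3$. These constructions use Reed-Solomon row codes and properties that are specific to $a=1$. For $a\geq2$, $m-a\geq 2$ and a row code of constant rate, we know of no earlier construction that runs in polynomial time, even for fixed $m$.

Large fields cannot be avoided. By~\cite{BDG}, an MR product code over $\F_q$ with $a\geq1$ and $m-a\geq2$ must satisfy
\begin{equation}\label{lower}
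q\geq\binom{n-2}{b-1}-1 .
\end{equation}

\subsection{Our results}

Throughout, $d=m-a\geq1$ and $k=n-b\geq1$. Let $U$ be an $m\times d$ matrix with rows $u_i$ and let $G$ be an $n\times k$ matrix with rows $g_j$. For $S\subseteq[m]\times[n]$, we write $M_S(U,G)$ for the $|S|\times dk$ matrix with rows $u_i\otimes g_j$, $(i,j)\in S$. We call $S$ a \emph{basis} in characteristic $p\geq 0$ if $|S|=dk$ and $\det M_S(U,G)$ is a nonzero polynomial in the entries of $U$ and $G$ in that characteristic. The bases are the complements of the maximal correctable patterns.

Once $m$, $d$ and $p$ are fixed, whether $S$ is a basis depends only on the list of its nonempty columns, since $k=|S|/d$. Bases placed side by side form a basis. Our first result says that finitely many bases generate all the others in this way.

\begin{restatable}{thm}{finitebasis}\label{finitebasis}
There is a computable function $B(m)=2^{2^{O(m)}}$ such that, for every $d\leq m$ and in every characteristic, the nonempty columns of any basis can be partitioned into bases with at most $B(m)$ cells each. In particular, every characteristic $p>B(m)!$ has the same correctable patterns as characteristic zero.
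\end{restatable}

Next we give two constructions. The first one misses maximal recoverability by a number of dimensions that depends only on $d$.

\begin{restatable}{thm}{mainone}\label{main1}
Let $F$ be a finite field with at least $n+4dk$ elements that contains an element $\gamma$ of multiplicative order greater than $6dk+1$. There is an explicit $n\times k$ matrix $G_0$ over $F[s,t]$, with entries of degree at most $2dk$ in $s$ and at most $2dk(6dk+1)$ in $t$, with the following property. For every $U\in F^{m\times d}$ and every $S$, if $M_S(U,G)$ has rank $dk$ for some $G$ over an extension of $F$, then
$$\dim_{F(s,t)}\ker M_S(U,G_0)\leq d(d-1).$$
\end{restatable}

The second construction removes this kernel for all patterns at once. It is the main result of the paper.

\begin{restatable}{thm}{maintwo}\label{main2}
There are a computable function $f$ and a deterministic algorithm which, given a prime $p$ and integers $0\leq a<m$ and $0\leq b<n$, runs in time $f(m)(pn)^{O(1)}$ and outputs a field $\F_q$ of characteristic $p$ with
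$$q\leq (pn)^{f(m)n^7},$$
together with an MR $(m,n,a,b)$ product code over $\F_q$. If $p>B(m)!$, this code corrects every pattern that is correctable in any characteristic.
\end{restatable}

\begin{restatable}{cor}{consequences}\label{consequences}
For a computable function $f$, the following hold.
\begin{itemize}
\item[(i)] In any characteristic, including zero, one can decide deterministically in time $f(m)n^{O(1)}$ whether a pattern is correctable. Hence the same is true for independence in the $(a,b)$-bipartite rigidity matroid on $m+n$ vertices.
\item[(ii)] For every $h\geq 0$, an MR code of characteristic $p$ with $a$ checks per column, $b$ checks per row and $h$ further global checks can be constructed deterministically in time $f(m)(pn)^{O(1)}$.
\end{itemize}
\end{restatable}

When $b/n$ is a constant in $(0,1)$, Inequality~\eqref{lower} gives $\log q=\Omega(n)$. So for fixed $m$ and $p$, the length of a field element in Theorem~\ref{main2} is optimal up to a polynomial. The function $f$ grows very quickly, and we do not obtain polynomial time when $m$ is also part of the input.

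Our plan resembles the construction of Reed-Solomon codes for insertions and deletions by Do Duc, Liu, Tjuawinata and Xing~\cite[Section 5]{DLTX}. They first choose a structured family of field elements, and use a height bound to move the relevant equations from $\F_q$ to an infinite field, where most coincidences can be excluded. They then remove the remaining coincidences by taking the exponents from a difference set. Our construction also has two steps. A rational function field takes the place of $\mathbb C$, Theorem~\ref{main1} excludes all but a bounded kernel, and a Sidon sequence of exponents deals with what is left.

The two arguments that make our plan work have the following antecedents. The proof of Theorem~\ref{main1} imitates the Grauert--M\"ulich theorem~\cite{GM}, using commuting difference operators of the kind that Mumford~\cite{Mum} attaches to a singular curve. The proof of Lemma~\ref{repair} combines Amitsur's approach to generalized polynomial identities~\cite{Ami} with a regularization step in the style of~\cite{AH}. Raising the rank of a symbolic matrix by small perturbations is an idea found in~\cite{BJP}.

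\subsection{Organization}

Section~\ref{sec:prelim} collects the facts that we need on product codes, Sidon sequences and matrices. In Section~\ref{sec:frame} we show how to remove a bounded kernel, deduce Theorem~\ref{finitebasis}, and reduce our problem to the choice of a row code. Theorem~\ref{main1} is proved in Section~\ref{sec:one}. Theorem~\ref{main2} and Corollary~\ref{consequences} are proved in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Product codes}

Suppose that the columns of $U$ and of $G$ generate the column code and the row code, respectively. The codewords of the product code are the arrays $U\Phi G^{\mathsf T}$, where $\Phi$ is a $d\times k$ matrix. The entry in position $(i,j)$ is $u_i\Phi g_j^{\mathsf T}$. Thus $M_S(U,G)$ is the matrix of the map that sends $\Phi$ to the restriction of its codeword to $S$.

It follows that the code corrects $E$ if and only if the complement of $E$ contains a set $S$ for which $M_S(U,G)$ is square and invertible. Invertibility also forces $U$ and $G$ to have full column rank. So $E$ is correctable if and only if its complement contains a basis, and the code is MR if and only if
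\begin{equation}\label{goal}
\det M_S(U,G)\neq0\quad\text{for every basis } S\subseteq[m]\times[n]\text{ with }|S|=dk.
\end{equation}

We write $S_j=\{i:(i,j)\in S\}$ for the $j$th column of $S$, and $U_I$ for the submatrix of $U$ with rows in $I\subseteq[m]$. If $G$ is block diagonal, then so is $M_S(U,G)$, after its rows and columns are reordered. This explains why bases can be placed side by side.

The following necessary condition is of the type used in~\cite{LMS,BCDZ}.

\begin{lemma}\label{necessary}
Suppose that $M_S(U,G)$ has rank $dk$ for some $G$. Then, for every extension $K$ of the field of definition of $U$ and every subspace $W\subseteq K^d$,
\begin{equation}\label{semistable}
\sum_{j=1}^n\dim (U_{S_j}W)\geq k\dim W .
\end{equation}
\end{lemma}

\begin{proof}
The rank is also $dk$ when the entries of $G$ are indeterminates over $K$. The matrices $\Phi$ with all columns in $W$ form a space of dimension $k\dim W$, and $M_S(U,G)$ maps this space injectively into $\bigoplus_jU_{S_j}W$.
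\end{proof}

\subsection{Sidon sequences and three facts on matrices}

\begin{defn}
Positive integers $b_1,\dots,b_r$ form a Sidon sequence of order $C$ if the sums $\sum_ie_ib_i$, over all integers $e_i\geq0$ with $\sum_ie_i\leq C$, are pairwise distinct.
\end{defn}

For example, one may take $b_i=(C+1)^{i-1}$. The next lemma is the function field counterpart of the transfer from $\mathbb C$ to $\F_q$ used in~\cite{DLTX}.

\begin{lemma}\label{transfer}
Let $P\in K[y_1,\dots,y_r]$ be nonzero and give $y_i$ the weight $b_i\geq 1$. Assume that the monomials of $P$ have distinct weights, as happens when the $b_i$ form a Sidon sequence of order at least $\deg P$. Then $P(z^{b_1},\dots,z^{b_r})\neq0$ in $K[z]$. Moreover, $P(\omega^{b_1},\dots,\omega^{b_r})\neq0$ whenever the degree of $\omega$ over $K$ exceeds the weight of every monomial of $P$.
\end{lemma}

\begin{proof}
Distinct monomials become distinct powers of $z$, and the resulting polynomial has smaller degree than the minimal polynomial of $\omega$.
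\end{proof}

We also use the folded Wronskian criterion, a theorem on minimal bases, and a theorem on blow-ups of matrix spaces.

\begin{lemma}[\cite{FS,GK}]\label{wronskian}
Let $\varphi_1,\dots,\varphi_r\in K[x]$ be linearly independent, with degrees less than the order of $\gamma\in K^*$. Then $\det(\varphi_i(\gamma^{c-1}x))_{i,c\in[r]}\neq0$.
\end{lemma}

\begin{proof}
After a change of basis, the degrees $e_i$ of the $\varphi_i$ are distinct. The coefficient of $x^{e_1+\dots+e_r}$ is then a nonzero multiple of the Vandermonde determinant of $\gamma^{e_1},\dots,\gamma^{e_r}$.
\end{proof}

\begin{lemma}[\cite{For}]\label{minimal}
Every $r$-dimensional subspace $W\subseteq K(x)^d$ has a basis $w_1,\dots,w_r\in K[x]^d$, of degrees $\delta_1,\dots,\delta_r$, with the following properties.
\begin{itemize}
\item[(i)] The polynomial vectors in $W$ of degree less than $e$ are exactly the sums $\sum_ip_iw_i$ with $p_i\in K[x]$ and $\deg p_i<e-\delta_i$.
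\item[(ii)] The $r\times r$ minors of $(w_1\cdots w_r)$ have greatest common divisor $1$, and their largest degree is $\delta=\sum_i\delta_i$.
\end{itemize}
\end{lemma}

For $\beta\in K$ we write $W(\beta)$ for the span of $w_1(\beta),\dots,w_r(\beta)$. By (ii), it has dimension $r$.

\begin{lemma}[\cite{DM}; see also \cite{IQS}]\label{blowup}
Let $B_1,\dots,B_r$ be $N\times N$ matrices over an algebraically closed field, and assume that $\dim\sum_iB_iZ\geq\dim Z$ for every subspace $Z$. Then $\sum_iB_i\otimes\Gamma_i$ is invertible for some $N\times N$ matrices $\Gamma_i$.
\end{lemma}

\section{A finite basis theorem and the reduction to row codes}\label{sec:frame}

\subsection{Removing a bounded kernel}

We show that if a matrix variable occurs a bounded number of times in a generically invertible matrix, then a kernel of bounded dimension can be removed by a perturbation of bounded rank and of a prescribed shape. Given $\gamma$ and $\rho$, let $V_n(v)$ be the $n\times\rho$ matrix with entries $(\gamma^cv)^i$, where $0\leq i<n$ and $0\leq c<\rho$.

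\begin{lemma}\label{condense}
Let $R_1,\dots,R_\kappa$ be matrices of the same size, with $n$ columns, over an algebraically closed field $\Omega$. Suppose that each nontrivial linear combination of them has rank at least $\theta\geq1$. Let $\gamma\in\Omega^*$ have order at least $\theta n$, let $\rho\geq\theta+(\theta+1)^\kappa$, and let $v$ be an indeterminate. Then each nontrivial linear combination of $R_1V_n(v),\dots,R_\kappa V_n(v)$ over the algebraic closure $\Omega_1$ of $\Omega(v)$ has rank at least $\theta$.
\end{lemma}

\begin{proof}
Put $R(\lambda)=\sum_j\lambda_jR_j$ and fix a nonzero $\lambda\in\Omega_1^\kappa$. By the Nullstellensatz, $R(\lambda)$ still has rank at least $\theta$. Choose $\theta$ independent rows and read them as polynomials $\varphi_i\in\Omega_1[x]$ of degree less than $n$. By Lemma~\ref{wronskian}, the polynomial $\psi(x)=\det(\varphi_i(\gamma^{c-1}x))_{i,c\in[\theta]}$ is nonzero.

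Expanding $\psi$ in the monomials of degree $\theta$ in $\lambda$ shows that it is an $\Omega_1$-linear combination of independent polynomials $\psi_1,\dots,\psi_r\in\Omega[x]$ of degree less than $\theta n$, with $r\leq(\theta+1)^\kappa$. As $v$ is transcendental over $\Omega$, Lemma~\ref{wronskian} gives $\det(\psi_i(\gamma^{c-1}v))_{i,c\in[r]}\neq0$. Hence $\psi(\gamma^cv)\neq0$ for some $0\leq c<r$. This value is the minor of $R(\lambda)V_n(v)$ on the chosen rows and the columns $c,\dots,c+\theta-1$.
\end{proof}

For integers $d,\eta\geq1$, define
\begin{equation}\label{constants}
\Theta(d,\eta)=4d^5(5d^6)^{d^2}\eta,\qquad \rho(d,\eta)=\Theta(d,\eta)+(\Theta(d,\eta)+1)^{d^2}.
\end{equation}

\begin{lemma}\label{repair}
Let $X$ be an $n\times k$ matrix of indeterminates and let
$$M(X)=M_0+\sum_{c=1}^dP_cXQ_c$$
be a square matrix, where $M_0,P_c,Q_c$ are constant matrices over a field $\Omega$. Assume that $\det M(X)\neq0$ and $\dim\ker M_0\leq\eta$. Put $\Theta=\Theta(d,\eta)$ and $\rho=\rho(d,\eta)$, and let $\gamma\in\Omega^*$ have order at least $\Theta\max\{n,k\}$. Then the following hold.
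\begin{itemize}
\item[(i)] If $\Gamma$ is a $\rho\times\rho$ matrix of indeterminates, then $\det M(V_n(v)\Gamma V_k(w)^{\mathsf T})$ is a nonzero polynomial. Its degrees in $\Gamma$, $v$ and $w$ are at most $d\rho$, $d\rho n$ and $d\rho k$, respectively.
\item[(ii)] The polynomial $\det M(X)$ contains a monomial of degree at most $d\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
If $X$ is specialized to a matrix of rank at most $\rho$, then $\det M(\varepsilon X)$ has degree at most $d\rho$ in $\varepsilon$. So the homogeneous parts of $\det M$ of degree greater than $d\rho$ vanish at $X$. This gives the degree bounds in (i), and shows that (ii) follows from (i). It remains to prove the nonvanishing in (i). We may take $\Omega$ algebraically closed.

\medskip\noindent\emph{Step 1: a bordered form.}
Put $\bX=I_d\otimes X$, so that $M(X)=M_0+P\bX Q$, where $P$ has block columns $P_c$ and $Q$ has block rows $Q_c$. Choose $P_0$ with $\eta$ columns and $Q_0$ with $\eta$ rows such that $M_1=M_0+P_0Q_0$ is invertible. The identity $\det(I+AB)=\det(I+BA)$ gives
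\begin{equation}\label{border}
\det M(X)=\det M_1\cdot\det\begin{pmatrix}Z&Y\bX\\ T&I-\cR\bX\end{pmatrix},\qquad \cR=\sum_{j=1}^\kappa A_j\otimes R_j ,
\end{equation}
with $Z=I-Q_0M_1^{-1}P_0$, $Y=Q_0M_1^{-1}P$, $T=-QM_1^{-1}P_0$ and $\cR=-QM_1^{-1}P$. Here $Z$ is $\ell\times\ell$ with $\ell=\eta$, the $A_j$ are $d\times d$, the $R_j$ are $k\times n$, and $\kappa=d^2$.

Suppose that some nontrivial combination of the $R_j$ has rank less than $4d^5\ell$. After an invertible linear change of the $R_j$, and the dual change of the $A_j$, we may assume that this combination is $R_\kappa$. Write $A_\kappa\otimes R_\kappa=T'Y'$, where $T'$ has at most $4d^6\ell$ columns, and put $\cR'=\cR-T'Y'$. Taking the Schur complement of the middle block shows that the last determinant in~\eqref{border} equals
$$\det\begin{pmatrix}Z&0&Y\bX\\0&I&Y'\bX\\T&T'&I-\cR'\bX\end{pmatrix}.$$
This has the form~\eqref{border} again, with $\kappa$ reduced by one and $\ell$ multiplied by at most $5d^6$. After at most $d^2$ such steps, we reach a representation~\eqref{border} in which every nontrivial combination of the $R_j$ has rank at least $\theta=4d^5\ell$, and $\theta\leq\Theta$. The case $\kappa=0$ is allowed.

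\medskip\noindent\emph{Step 2: expansion in words.}
By taking a basis for the span of the rows of the $d$ blocks of $Y$, we can write $Y=Y_0(I_d\otimes Y_1)$, where $Y_1$ has at most $d\ell$ rows and these are independent. In the same way, $T=(I_d\otimes T_1)T_0$, where $T_1$ has at most $d\ell$ columns and these are independent. For a possibly empty word $\pi=j_1\cdots j_e$ over $[\kappa]$, put
$$A_\pi=A_{j_1}\cdots A_{j_e},\qquad \mu_\pi(X)=Y_1XR_{j_1}X\cdots R_{j_e}XT_1 .$$
Let $\mathcal A$ be the span of all the $A_\pi$, and let $\mathcal L$ be the space of matrices of the same size as the $\mu_\pi$. For $\Delta\in\mathcal A\otimes\mathcal L$, define $\Psi(\Delta)=\det(Z-Y_0\Delta T_0)$. A Schur complement and the geometric series turn~\eqref{border} into
\begin{equation}\label{words}
\det M(X)=\det M_1\cdot\det(I-\cR\bX)\cdot\Psi\Big(\sum_\pi A_\pi\otimes\mu_\pi(X)\Big).
\end{equation}
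This is an identity of formal power series. It also holds at any matrix $X$ for which all sufficiently long products $XR_{j_1}X\cdots R_{j_e}X$ vanish. Since $\det M(X)\neq0$, the polynomial $\Psi$ is not identically zero on $\mathcal A\otimes\mathcal L$.

Start with the set $\cW$ containing only the empty word. As long as some $A_jA_\pi$ with $\pi\in\cW$ lies outside the span of $\{A_{\pi'}:\pi'\in\cW\}$, add $j\pi$ to $\cW$. At the end, the $A_\pi$ with $\pi\in\cW$ form a basis of $\mathcal A$, so $|\cW|\leq d^2$, and $\cW$ is closed under deletion of the first letter. Fix $D_\pi\in\mathcal L$ such that
\begin{equation}\label{target}
\Psi\Big(\sum_{\pi\in\cW}A_\pi\otimes D_\pi\Big)\neq0 .
\end{equation}

\noindent\emph{Step 3: realizing the matrices $D_\pi$.}
We now work over the algebraic closure $\Omega_2$ of $\Omega(v,w)$. Put
$$Y_2=Y_1V_n(v),\qquad T_2=V_k(w)^{\mathsf T}T_1,\qquad R'_j=V_k(w)^{\mathsf T}R_jV_n(v).$$
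By Lemma~\ref{condense} with one matrix, $Y_2$ has independent rows and $T_2$ has independent columns $t_1,t_2,\dots$. Applying the lemma to the $R_j$, and then to the transposes of the $R_jV_n(v)$, shows that every nontrivial combination of the $R'_j$ has rank at least $\theta$.

For each $\pi\in\cW$ and each column index $c$ of $T_2$, we choose $\xi_{\pi,c}\in\Omega_2^\rho$ so that
\begin{itemize}
\item[(a)] $Y_2\xi_{\pi,c}$ is the $c$th column of $D_\pi$, and
\item[(b)] the vectors $t_c$ and $R'_j\xi_{\pi,c}$, over all $j,\pi,c$, are linearly independent.
\end{itemize}
This is done one vector at a time. Let $L$ be the span of the $t_c$ and of the vectors $R'_j\xi$ produced so far; then $\dim L\leq d\ell+d^5\ell$. Condition (a) defines a nonempty affine space of codimension at most $d\ell$. For a fixed nonzero $\lambda\in\Omega_2^\kappa$, the points $\xi$ of this affine space with $\sum_j\lambda_jR'_j\xi\in L$, if there are any, form an affine subspace whose codimension in it is at least
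$$\theta-\dim L-d\ell\geq d^2\geq\kappa .$$
The subspace depends only on the class of $\lambda$ in a projective space of dimension $\kappa-1$. So these subspaces do not cover the affine space, and any uncovered point preserves (b).

By (b), there is a linear map $\Gamma$ on $\Omega_2^\rho$ with
$$\Gamma t_c=\xi_{\emptyset,c},\qquad \Gamma R'_j\xi_{\pi,c}=\begin{cases}\xi_{j\pi,c}&\text{if }j\pi\in\cW,\\0&\text{otherwise,}\end{cases}$$
which vanishes on a complement of the span of the vectors in (b). Put $X=V_n(v)\Gamma V_k(w)^{\mathsf T}$. Then
$$XR_{j_1}X\cdots R_{j_e}X=V_n(v)\,\Gamma R'_{j_1}\Gamma\cdots R'_{j_e}\Gamma\, V_k(w)^{\mathsf T}.$$
The image of $\Gamma$ is spanned by the $\xi_{\pi,c}$, and each $\Gamma R'_j$ either lengthens the word $\pi$ or gives zero. Hence all long products vanish and $\cR\bX$ is nilpotent. Furthermore, $\mu_\pi(X)=D_\pi$ for $\pi\in\cW$, and $\mu_\pi(X)=0$ for all other words. Now~\eqref{words} and~\eqref{target} give $\det M(X)\neq0$, which proves (i).
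\end{proof}

The lemma applies to product codes because, for any $n\times k$ matrix $G_0$,
\begin{equation}\label{shape}
M_S(U,G_0+X)=M_S(U,G_0)+\sum_{c=1}^dP_cXQ_c .
\end{equation}
Here row $(i,j)$ of $P_c$ has the entry $U_{ic}$ in column $j$ and zeros elsewhere, and $Q_c$ is the $c$th block of $k$ rows of $I_{dk}$.

\subsection{The finite basis theorem}

We are now in a position to prove our first theorem.

\finitebasis*

\begin{proof}
Let $U$ be a matrix of indeterminates, and let $\Omega$ be the algebraic closure of the field that they generate over the prime field. The \emph{type} of $S$ is the vector $\nu=(\nu_I)$, indexed by the nonempty sets $I\subseteq[m]$, where $\nu_I$ is the number of columns of $S$ equal to $I$. Its weight is $|\nu|=\sum_I|I|\nu_I=|S|$. Call $\nu$ \emph{good} if it is the type of a basis. By Lemma~\ref{necessary}, every good vector lies in the cone
$$\mathcal K=\Big\{\nu\geq0:\ d\sum_I\nu_I\dim(U_IW)\geq|\nu|\dim W\ \text{ for all subspaces }W\subseteq\Omega^d\Big\}.$$
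The inequalities have integer coefficients of absolute value at most $m^2$, and there are fewer than $2^m$ variables. Thus $\mathcal K$ is a rational polyhedral cone. By Cramer's rule, each of its extreme rays contains a nonzero integer vector whose weight is a multiple of $d$ and is at most a computable bound $N_0=2^{2^{O(m)}}$, which does not depend on the characteristic.

Let $\nu$ be such a vector, let $N=|\nu|=dk$, and let $S$ have type $\nu$. We claim that $N\nu$ is good. Write $M_S(U,G)=\sum_{j,c}G_{jc}B_{jc}$. Let $Z$ be a space of $d\times k$ matrices, and let $W$ be the span of all their columns. Then $\sum_{j,c}B_{jc}Z=\bigoplus_jU_{S_j}W$, and this space has dimension at least $k\dim W\geq\dim Z$ because $\nu\in\mathcal K$. By Lemma~\ref{blowup}, some matrix $\sum_{j,c}B_{jc}\otimes\Gamma_{jc}$ is invertible. This matrix is $M_{S'}(U,G')$, where $S'$ repeats each column of $S$ exactly $N$ times and $G'$ has blocks $\Gamma_{jc}$. The claim follows. So $\mathcal K$ is generated by good vectors of weight at most $N_0^2$.

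Now let $S$ be any basis, of type $\nu$. By Carath\'eodory's theorem, $\nu$ is a nonnegative real combination of fewer than $2^m$ of these generators. Rounding the coefficients down, we obtain
$$\nu=\nu^{(0)}+\nu^{(1)}+\dots+\nu^{(r)},$$
where $\nu^{(1)},\dots,\nu^{(r)}$ are generators, possibly repeated, and $\nu^{(0)}$ is a nonnegative integer vector whose weight is a multiple of $d$ and is at most $\eta=2^mN_0^2$. Partition the nonempty columns of $S$ into blocks of these types, and partition $[k]$ into corresponding blocks of sizes $|\nu^{(i)}|/d$. Choose a block diagonal $G_0$ over $\Omega$ that is zero in block $0$ and makes every other block of $M_S(U,G_0)$ invertible. Then $\dim\ker M_S(U,G_0)\leq\eta$.

The field $\Omega$ has elements of arbitrarily large order. So by~\eqref{shape} and Lemma~\ref{repair}(ii), $\det M_S(U,G_0+X)$ contains a monomial of degree at most $C=m\rho(m,\eta)$. The row and column indices of its variables meet at most $2C$ blocks. Merge these blocks with block $0$, and set to zero every $X_{jc}$ for which $j$ or $c$ lies outside the merged block. The monomial survives, so the determinant is still nonzero. The matrix is now block diagonal with respect to the coarser partition, and therefore the merged block is a basis. The other blocks are bases as well. This proves the first statement with $B(m)=\eta+2CN_0^2$.

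For the second statement, a basis in characteristic $p$ is clearly a basis in characteristic zero. Conversely, each entry of $M_S(U,G)$ is a monomial. So if $|S|\leq B(m)$, the coefficients of $\det M_S(U,G)$ have absolute value at most $B(m)!$. Hence, for $p>B(m)!$, all the pieces of a basis in characteristic zero remain bases modulo $p$, and so does their union.
\end{proof}

\subsection{Reduction to the row code}

Theorem~\ref{finitebasis} lets us fix a column code that works for every $n$ and $b$.

\begin{lemma}\label{column}
Let $\zeta$ have degree at least $(B(m)+1)^{md}$ over $\F_p$. Let $U_0$ be the $m\times d$ matrix whose entries, in any order, are $\zeta^{(B(m)+1)^i}$ for $0\leq i<md$. Then $\det M_S(U_0,G)$ is a nonzero polynomial in $G$ for every basis $S$ in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose first that $|S|\leq B(m)$. Some monomial in $G$ has as its coefficient in $\det M_S(U,G)$ a nonzero polynomial in $U$ over $\F_p$ of degree at most $B(m)$. By Lemma~\ref{transfer}, this coefficient does not vanish at $U_0$. For a general basis, apply Theorem~\ref{finitebasis} and take $G$ block diagonal.
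\end{proof}

It remains to find a single $G$ for which all the determinants in~\eqref{goal} are nonzero, with $U=U_0$. In view of Lemma~\ref{repair}, it is enough to find an explicit $G_0$ for which all the kernels have bounded dimension.

\section{Product Codes with Bounded Kernels}\label{sec:one}

The row code of this section is a subcode of a Reed-Solomon code. It is cut out by conditions that tie the value of a polynomial at a point $\beta$ to its value at $\gamma\beta$.

Let $F$ and $\gamma$ be as in Theorem~\ref{main1}, let $N$ be the order of $\gamma$, and put $K=F(s,t)$ and $\mu=2dk$. For $2\leq l\leq3\mu+1$, define $\beta_l=(\gamma^l-1)/(\gamma^l-\gamma)$. These elements are distinct and nonzero, and they satisfy
\begin{equation}\label{beta}
\gamma\beta_l-1=\gamma^l(\beta_l-1).
\end{equation}
Each of the $3\mu$ pairs $\{\beta_l,\gamma\beta_l\}$ meets at most two others. We can therefore greedily choose a set $J$ of $\mu$ indices whose pairs are disjoint. Choose distinct $\alpha_1,\dots,\alpha_n\in F$ outside these pairs. Consider the conditions
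\begin{equation}\label{glue}
\varphi(\gamma\beta_l)=s\,t^l\varphi(\beta_l)\qquad(l\in J)
\end{equation}
on a polynomial $\varphi\in K[x]$ of degree less than $k+\mu$. Write their coefficient matrix as $(\Lambda_1\mid\Lambda_2)$, where the square matrix $\Lambda_1$ corresponds to $1,x,\dots,x^{\mu-1}$. At $s=0$, $\Lambda_1$ is an invertible Vandermonde matrix. So the columns of
$$\begin{pmatrix}-\operatorname{adj}(\Lambda_1)\Lambda_2\\ \det(\Lambda_1)I_k\end{pmatrix}$$
are the coefficient vectors of a basis $\varphi_1,\dots,\varphi_k$ of the solution space. We define
\begin{equation}\label{Gzero}
G_0=(\varphi_c(\alpha_j))_{j\in[n],\,c\in[k]} .
\end{equation}

\mainone*

\begin{proof}
Up to sign, each nonzero coefficient of $\varphi_c$ is a $\mu\times\mu$ minor of $(\Lambda_1\mid\Lambda_2)$. This gives the degree bounds.

Fix $U$ and $S$ as in the statement. Let $H_e$ be the $K$-space of vectors $\varphi\in K[x]^d$ of degree less than $e$ that satisfy~\eqref{glue} and
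\begin{equation}\label{zeros}
U_{S_j}\varphi(\alpha_j)=0\qquad(j\in[n]).
\end{equation}
The map $\Phi\mapsto\Phi(\varphi_1,\dots,\varphi_k)^{\mathsf T}$ identifies $\ker M_S(U,G_0)$ with $H_{k+\mu}$. We may assume that this space is nonzero.

Let $\sigma$ and $\tau$ be the $F$-automorphisms of $K$ given by $(s,t)\mapsto(\gamma^{-1}s,t)$ and $(s,t)\mapsto(s,\gamma^{-1}t)$, acting on polynomials coefficientwise. Define
$$\sD_0\varphi=x\,\sigma(\varphi),\qquad \sD_1\varphi=(x-1)\,\tau(\varphi).$$
Both operators preserve~\eqref{zeros}, since $U$ and the $\alpha_j$ are defined over $F$. They also preserve~\eqref{glue}. For $\sD_0$, the factor $\gamma^{-1}$ introduced by $\sigma$ is cancelled by the ratio $\gamma\beta_l/\beta_l$. For $\sD_1$, the factor $\gamma^{-l}$ introduced by $\tau$ is cancelled by Equation~\eqref{beta}. Thus $\sD_0$ and $\sD_1$ are commuting semilinear injections that map $H_e$ into $H_{e+1}$, and
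\begin{equation}\label{powers}
\sD_0^N\varphi=x^N\varphi,\qquad\sD_1^N\varphi=(x-1)^N\varphi .
\end{equation}

Put $r_e=\dim H_e-\dim H_{e-1}$. This is the dimension of the space of coefficients of $x^{e-1}$ in $H_e$, so $r_e\leq d$. Applying $\sD_0$ shows that $r_e\leq r_{e+1}$. In particular $r_{k+\mu}\geq1$, and there is an integer $e$ with
\begin{equation}\label{plateau}
k+\mu\leq e\leq k+\mu+d-1\qquad\text{and}\qquad r_e=r_{e+1}.
\end{equation}
Write $r=r_e$, and let $\psi_1,\dots,\psi_r\in H_e$ represent a basis of $H_e/H_{e-1}$. Define
$$\cM=H_e+\operatorname{span}_K\{\sD_0^i\psi_c: i\geq1,\ c\in[r]\}.$$
For each $i$, the vectors $\sD_0^i\psi_1,\dots,\sD_0^i\psi_r$ have independent coefficients of $x^{e-1+i}$. Hence, for every $e'\geq e$, the elements of $\cM$ of degree less than $e'$ form a subspace of $H_{e'}$ of dimension exactly
\begin{equation}\label{growth}
\dim H_e+(e'-e)r .
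\end{equation}

\begin{claim}\label{span}
The span $W$ of $\cM$ over $K(x)$ has dimension at most $r$.
\end{claim}

\noindent By~\eqref{plateau} and~\eqref{growth}, we have $H_{e+1}\subseteq\cM$. It follows that $\sD_0\cM\subseteq\cM$. It also follows that $\sD_1\cM\subseteq\cM$, because $\sD_1H_e\subseteq H_{e+1}$ and $\sD_1\sD_0^i\psi_c=\sD_0^i\sD_1\psi_c$. By~\eqref{powers}, $\cM$ is closed under multiplication by $x^N$ and by $(x-1)^N$.

The extension $K(x)/K(x^N)$ is Galois of degree $N$, with group generated by $x\mapsto\gamma x$. No nontrivial element of this group fixes $(x-1)^N$, so $(x-1)^N$ generates the extension. Therefore the span of $\cM$ over $K(x^N)$ is closed under multiplication by $K(x)$, and it equals $W$.

Choose $N\dim_{K(x)}W$ elements of $\cM$ that are independent over $K(x^N)$. Multiplying them by $1,x^N,\dots,x^{(i-1)N}$ gives $iN\dim_{K(x)} W$ elements of $\cM$ that are independent over $K$ and have degree at most $iN+O(1)$. Comparing with~\eqref{growth} as $i\to\infty$ proves Claim~\ref{span}.

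\medskip

Apply Lemma~\ref{minimal} to $W$, and let $\delta$ be the sum of the degrees of the resulting basis. For large $e'$, the polynomial vectors in $W$ of degree less than $e'$ form a space of dimension $e'\dim W-\delta$. By interpolation, their values at the $n+2\mu$ distinct points $\alpha_j,\beta_l,\gamma\beta_l$ can be prescribed arbitrarily in the spaces $W(\alpha_j),W(\beta_l),W(\gamma\beta_l)$. Counting the independent conditions in~\eqref{zeros} and~\eqref{glue}, we obtain $\dim(H_{e'}\cap W)=e'\dim W-c(W)$, where
$$c(W)=\delta+\sum_{j=1}^n\dim\big(U_{S_j}W(\alpha_j)\big)+\sum_{l\in J}\dim\big(W(\beta_l)+W(\gamma\beta_l)\big).$$
This dimension is at least~\eqref{growth} for all large $e'$. Together with Claim~\ref{span}, this forces $\dim W=r$ and
\begin{equation}\label{upper}
\dim H_e\leq re-c(W).
\end{equation}
We now show that $c(W)\geq r(k+\mu)$. Each term of the last sum in $c(W)$ is at least $r$, and we distinguish three cases.

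\begin{itemize}
\item Case 1: $\delta=0$. Then $W(\alpha_j)$ is the same $r$-dimensional subspace of $K^d$ for every $j$. By Lemma~\ref{necessary}, the first sum is at least $rk$.

\item Case 2: $\delta\geq dk$. Then $c(W)\geq dk+r\mu\geq r(k+\mu)$.

\item Case 3: $0<\delta<dk$. By Lemma~\ref{minimal}(ii), there are two minors $p_1,p_2$ that are linearly independent over $K$. Their degrees are at most $\delta<N$. By Lemma~\ref{wronskian}, the polynomial
$$p_1(x)p_2(\gamma x)-p_1(\gamma x)p_2(x)$$
is nonzero, and its degree is at most $2\delta$. It vanishes at $\beta_l$ whenever $W(\beta_l)=W(\gamma\beta_l)$. So at least $\mu-2\delta$ terms of the last sum exceed $r$. As $\mu=2dk$, we get
$$c(W)\geq\delta+r\mu+(\mu-2\delta)\geq r\mu+dk\geq r(k+\mu).$$
\end{itemize}
In all cases, \eqref{plateau} and~\eqref{upper} give $\dim H_{k+\mu}\leq\dim H_e\leq r(e-k-\mu)\leq d(d-1)$.
\end{proof}

\section{Maximally Recoverable Product Codes}\label{sec:two}

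The final row code is obtained in two steps.
\begin{itemize}
\item[1.] We add to $G_0$ the perturbation of Lemma~\ref{repair}, filling $\Gamma$ with powers of one variable whose exponents form a Sidon sequence. This gives an MR code over a rational function field in five variables.
\item[2.] We pass to a finite field by Lemma~\ref{transfer}.
\end{itemize}

\maintwo*

\begin{proof}
Put $\Theta=\Theta(d,d^2)$ and $\rho=\rho(d,d^2)$ as in~\eqref{constants}, and let $N_1=\max\{\Theta n,6dk+1\}$. Let $e$ be the least integer with
$$e\geq(B(m)+1)^{md}\qquad\text{and}\qquad p^e>N_1^2+n+4dk .$$
Shoup's deterministic algorithm~\cite{Sho} finds an irreducible polynomial of any given degree over $\F_p$, in time polynomial in $p$ and that degree. Use it to construct $F=\F_p(\zeta)$ of degree $e$. At most $N_1^2$ elements of $F^*$ have order at most $N_1$, so testing $N_1^2+1$ elements yields $\gamma$ of order greater than $N_1$.

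Let $U_0$ be the matrix of Lemma~\ref{column} and let $G_0$ be the matrix~\eqref{Gzero}. Let $\Gamma(z)$ be the $\rho\times\rho$ matrix whose entries, in any order, are $z^{(d\rho+1)^i}$ for $0\leq i<\rho^2$. Define
\begin{equation}\label{final}
G(s,t,v,w,z)=G_0(s,t)+V_n(v)\,\Gamma(z)\,V_k(w)^{\mathsf T}.
\end{equation}
This matrix does not depend on any erasure pattern.

Let $S\subseteq[m]\times[n]$ be a basis in characteristic $p$ with $|S|=dk$. By Lemma~\ref{column}, $\det M_S(U_0,G_0+X)$ is a nonzero polynomial in $X$. By Theorem~\ref{main1}, $\dim\ker M_S(U_0,G_0)\leq d^2$. In view of~\eqref{shape}, Lemma~\ref{repair}(i) applies over $F(s,t)$. The exponents in $\Gamma(z)$ form a Sidon sequence of order $d\rho$, so Lemma~\ref{transfer} shows that
$$\Delta_S=\det M_S\big(U_0,G(s,t,v,w,z)\big)\in F[s,t,v,w,z]$$
is nonzero. By Theorem~\ref{main1} and Lemma~\ref{repair}(i), its degrees in $s,t,v,w,z$ are less than
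$$e_1=2d^2k^2+1,\quad e_2=2d^2k^2(6dk+1)+1,\quad e_3=e_4=d\rho n+1,\quad e_5=(d\rho+1)^{\rho^2+1},$$
respectively. The product $e_1\cdots e_5$ is at most $n^7$ times a computable function of $m$.

Let $D$ be the least prime greater than both $e$ and $e_1\cdots e_5$, and let $\omega$ be a root of an irreducible polynomial of degree $D$ over $\F_p$. Since $\gcd(D,e)=1$, the degree of $\omega$ over $F$ is also $D$. Put $\F_q=F(\omega)$ and
$$G_1=G\big(\omega,\ \omega^{e_1},\ \omega^{e_1e_2},\ \omega^{e_1e_2e_3},\ \omega^{e_1e_2e_3e_4}\big).$$
The monomials of $\Delta_S$ receive distinct weights less than $D$. By Lemma~\ref{transfer}, $\det M_S(U_0,G_1)\neq0$. This holds for every basis $S$, so $U_0$ and $G_1$ generate an MR code by~\eqref{goal}.

By Bertrand's postulate, $q=p^{eD}$ satisfies the stated bound for a suitable computable $f$. The entries of $G_1$ are computed from polynomially many determinants of order $2dk$ over $\F_q$ and two matrix products, which gives the running time. Finally, a pattern that is correctable in some characteristic is correctable in characteristic zero. So the last statement follows from Theorem~\ref{finitebasis}.
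\end{proof}

\begin{rmk}
For $a=1$, the row code is a higher order MDS code of order $m$~\cite{BGM22}. Its dual therefore attains the generalized Singleton bound for all list sizes up to $m-1$~\cite{BGM23}. Even in this case, Theorem~\ref{main2} improves the construction times of~\cite{BDG,CGG} at constant rate. Their row codes are Reed-Solomon codes, however, which we do not claim for ours.
\end{rmk}

We finish with the two consequences announced in the introduction. In part (ii), a code is MR if it corrects every pattern that is corrected, in the same characteristic, by the subcode of some $(m,n,a,b)$ product code defined by some $h$ linear checks.

\consequences*

\begin{proof}
(i) By Theorem~\ref{finitebasis}, characteristic zero and every characteristic greater than $B(m)!$ may be replaced by the least prime greater than $B(m)!$. So we may assume that $p$ is bounded in terms of $m$. Construct the code of Theorem~\ref{main2} and test by Gaussian elimination whether it corrects the pattern. The statement on rigidity follows from the equivalence in~\cite{BDGGL}.

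(ii) We add Gabidulin checks, as in~\cite{HPYW}. Start with the code of Theorem~\ref{main2}. In an extension of $\F_q$ of degree $f(m)n^{O(1)}$, choose $dk$ elements $\omega_{ic}$, with $i\in[d]$ and $c\in[k]$, that are linearly independent over $\F_q$. We may assume $h\leq dk$. Impose the checks
$$\sum_{i,c}\omega_{ic}^{q^l}\Phi_{ic}=0\qquad(0\leq l<h).$$
Suppose that some code with these parameters corrects $E$, and let $S$ be the complement of $E$. Then $M_S(U,G)$ has rank at least $dk-h$ when $U$ and $G$ are matrices of indeterminates. Every independent set of rows extends to a basis, so by~\eqref{goal} the rank of $M_S(U_0,G_1)$ is also at least $dk-h$. Hence its kernel has a basis $\Phi^{(1)},\dots,\Phi^{(h')}$ defined over $\F_q$, with $h'\leq h$.

The elements $y_j=\sum_{i,c}\omega_{ic}\Phi^{(j)}_{ic}$ are linearly independent over $\F_q$, and the $l$th check takes the value $y_j^{q^l}$ on $\Phi^{(j)}$. The Moore matrix $(y_j^{q^l})$ has rank $h'$. Therefore no nonzero element of the kernel passes all the checks, and $E$ is corrected.
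\end{proof}

\section{Conclusion}

We showed that the maximal correctable patterns of product codes with $m$ rows are generated by finitely many pieces. We then constructed MR product codes for all $a$ and $b$, in every positive characteristic, in time polynomial in $n$ with an exponent that does not depend on $m$. Three questions remain.

\begin{enumerate}
\item For fixed $m$ and $p$, our field elements have $O(n^7\log n)$ bits, while Inequality~\eqref{lower} requires only $\Omega(n)$. Can an explicit construction for $a\geq2$ reach $q=2^{O_m(n)}$?

\item The bound $B(m)$ is doubly exponential, and the rank in Lemma~\ref{repair} is exponential in a power of $d$. We do not know whether either can be made polynomial.

\item When $a\geq2$, is there always an MR product code whose row code is a Reed-Solomon code? The perturbation in~\eqref{final} does not preserve this structure, so our method does not answer the question.
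\end{enumerate}

\end{document}
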